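\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\K{{\mathbb K}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Expanding polynomials in many variables:\\ The exponent $20/13$ in the Elekes--R\'onyai theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that there is an absolute constant $d_0$ with the following property. If a real polynomial $f$ depends on $d\ge d_0$ variables, then either
$$|f(A_1\times\cdots\times A_d)|=\Omega(n^{20/13-\eps})$$
for all $n$-element sets $A_i\subset\R$, or $f$ has the form $h(p_1(x_1)+\cdots+p_d(x_d))$ or $h(p_1(x_1)\cdots p_d(x_d))$. This improves the exponent $3/2$ of Raz and Shem Tov, with no assumption on the degree or the rank of $f$. For multilinear $f$ we obtain an exponent that tends to $5/3$ as $d$ grows. We also show that the exponent $2$ is unattainable for every $d$.
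\end{abstract}

\section{Introduction}

A real polynomial $f$ is called \emph{special} if
$$f=h(p_1(x_1)+\cdots+p_d(x_d))\quad\text{or}\quad f=h(p_1(x_1)\cdots p_d(x_d))$$
for univariate real polynomials $h,p_1,\dots,p_d$. Such a polynomial can take as few as $O(n)$ values on a product of $n$-element sets. For $d=2$, Elekes and R\'onyai~\cite{ER} proved that every other polynomial takes superlinearly many values. The bound was raised to $\Omega(n^{4/3})$ by Raz, Sharir and Solymosi~\cite{RSS}, and to $\Omega(n^{3/2})$ by Solymosi and Zahl~\cite{SoZ}. Raz, Sharir and de Zeeuw~\cite{RSdZ} obtained $\Omega(n^{3/2})$ for $d=3$, and Raz and Shem Tov~\cite{RST} for all $d\ge3$.

Jahn and Raz~\cite{JR} introduced a notion of rank and proved the bound $\Omega(n^{(5r-4)/2r-\eps})$ for rank $r\ge2$. For rank $2$ this does not improve on $n^{3/2}$, however many variables there are. They point to $xy+z_1+\cdots+z_k$ as a case where it was unclear how to profit from the extra variables. Our main result improves the exponent for all non-special polynomials in sufficiently many variables.

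\begin{thm}\label{main}
There is an absolute constant $d_0$ such that the following holds. Let $d\ge d_0$, and let $f\in\R[x_1,\dots,x_d]$ depend on each of its variables. Then one of the following holds.\\
(i) For every $\eps>0$ and all $A_1,\dots,A_d\subset\R$ of size $n$,
$$|f(A_1\times\cdots\times A_d)|=\Omega(n^{20/13-\eps}),$$
where the implied constant depends only on $\eps$, $d$ and $\deg f$.\\
(ii) $f$ is special.
\end{thm}

The gain is larger for multilinear polynomials, which include the example of Jahn and Raz.

\begin{thm}\label{multi}
For every $\eps>0$ there is $d_1$ such that, if $d\ge d_1$ and $f\in\R[x_1,\dots,x_d]$ is non-special and of degree one in each variable, then $|f(A_1\times\cdots\times A_d)|=\Omega(n^{5/3-\eps})$ for all $A_1,\dots,A_d\subset\R$ of size $n$.
\end{thm}

Pohoata~\cite{Po} disproved the conjectured bound $n^{2-\eps}$ for $d=2$. His construction adapts to any number of variables.

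\begin{prop}\label{upper}
For every $d\ge3$ there are $c_d>0$ and, for infinitely many $n$, sets $A_1,\dots,A_d\subset\R$ of size $n$ on whose product the non-special polynomial $(x_1+\cdots+x_{d-1})^2+x_d$ takes at most $n^{2-c_d}$ values.
\end{prop}

\noindent{\it Remark.} The natural remaining question is whether the optimal exponent tends to $2$ as $d\to\infty$. We do not settle it. Our constant $d_0$ is very large, and we treat only the real case, whereas the theorem of~\cite{RST} also holds over $\C$.

\paragraph{Sketch of Proof.}
We first count pairs of nearby grid points on which $f$ agrees. This is the proximity method of~\cite{SoZ}, which we combine with the incidence theorem of Sharir and Zahl~\cite{ShZ} (see~\cite{DPS} for a related use of that theorem). It gives the exponent $20/13$ for every $d\ge3$, unless $f$ is essentially linear in each variable of rank $2$.

For the remaining polynomials we use the large number of variables. Either two applications of the Szemer\'edi--Trotter theorem give the exponent $7/4$, or many variables enter through a single sum or product. That sum or product contains a large set of very small doubling, and we are left with four model problems. The two additive models are handled by a divisor bound. The two multiplicative models are handled by unit equations, in the manner of~\cite{Mu,RNZ}. Standard tools are collected in the Appendix.

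\section{Proof of main result}
\subsection{Three main lemmas}

Throughout, $n$ is large and $W=f(A_1\times\cdots\times A_d)$. A nonzero polynomial of bounded degree cannot vanish on the whole grid. So we can fix variables at values from the $A_i$ in such a way that boundedly many given nonzero rational functions remain defined and nonzero. We call this a \emph{generic specialization}.

The \emph{rank} of a variable $x$ is the dimension of the span of the derivatives $f_y$, $y\ne x$, over the field of rational functions in the variables other than $x$. Equivalently, it is the dimension of the family of polynomials in $x$ obtained by fixing the other variables. This is the notion used in~\cite{JR}.

We call $f$ \emph{reduced} if it is neither $h(g)$ nor $g(x_1,\dots,p(x_i),\dots,x_d)$ for real polynomials $g,h,p$ with $\deg h,\deg p\ge2$. We call a variable $x$ \emph{affine} if it has rank $2$ and
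\begin{equation}\label{affine}
f=c+uL^k,
\end{equation}
where $c\in\R$, $k\ge1$, the polynomial $u$ is free of $x$, and $L$ is irreducible of degree one in $x$.

\begin{lem}\label{prox}
Let $d\ge3$, and let $f$ be reduced and depend on all its variables. Then either $|W|=\Omega(n^{20/13-\eps})$ for every $\eps>0$, or every variable has rank $1$ or is affine.
\end{lem}

Let $A,B,B_1,\dots,B_m\subset\R$ have $n$ elements each, and let $z$ range over $n$ indices. Put $\Sigma=B_1+\cdots+B_m$ and, when the $B_i$ consist of positive numbers, $\Pi=B_1\cdots B_m$. A \emph{model set} of order $m$ and size $n$ is any of the following.
\begin{itemize}
\item[(I)] $\bigcup_z(a_z\Sigma+b_z)$, with the $a_z$ distinct and nonzero.
\item[(II)] $\bigcup_z(\Sigma+a_zA+b_z)$, with the $a_z$ distinct and nonzero.
\item[(III)] $\bigcup_z(a_z\Pi+b_z)$, with the $a_z$ nonzero and the $b_z$ distinct.
\item[(IV)] $\Pi\cdot(A+B)$ or $\Pi\cdot(AB+1)$.
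\end{itemize}

\begin{lem}\label{structure}
For every $m$ there is $d(m)$ with the following property. Let $f$ be reduced and non-special, and depend on $d\ge d(m)$ variables, each of which has rank $1$ or is affine. Then either $|W|=\Omega(n^{7/4})$, or $|W|=\Omega(|W'|)$ for a model set $W'$ of order $m$ and size $\Omega(n)$.
\end{lem}

\begin{lem}\label{models}
For every $\eps>0$ there is $m$ such that every model set of order $m$ and size $n$ has $\Omega(n^{5/3-\eps})$ elements.
\end{lem}

\subsection{Proof of Theorems~\ref{main} and~\ref{multi}}
Let $f$ be non-special. If it is not reduced, replace it by the polynomial $g$ in the definition and, where relevant, replace $A_i$ by $p(A_i)$. Then $g$ is non-special, and all cardinalities change by bounded factors. So we may assume that $f$ is reduced. Take $m$ from Lemma~\ref{models} with $\eps=1/10$, and put $d_0=d(m)$. Since $5/3-1/10>20/13$, the three lemmas give Theorem~\ref{main}.

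A polynomial of degree one in each variable is reduced, and each of its variables has rank $1$ or is affine with $k=1$. Thus Theorem~\ref{multi} follows from Lemmas~\ref{structure} and~\ref{models}. \qed

\section{Proof of Lemma~\ref{prox}}
\subsection{Review of results from \cite{JR,ShZ}}

\begin{thm}[Jahn and Raz~\cite{JR}]\label{jr}
Let $f$ be a real polynomial that depends on each of $d\ge3$ variables. If some variable has rank at least $3$, then $|W|=\Omega(n^{11/6-\eps})$. If all variables have rank $1$, then $f$ is special.
\end{thm}

\begin{thm}[Sharir and Zahl~\cite{ShZ}]\label{sz}
Take $P$ points in $\R^2$ and $M$ algebraic curves of bounded degree, no two with a common component, from a family of dimension at most $3$ and of bounded complexity. The number of incidences is
$O(P^{6/11}M^{9/11+\eps}+P^{2/3}M^{2/3}+P+M)$.
\end{thm}

\subsection{Proof of Lemma~\ref{prox}}
By Theorem~\ref{jr} we may assume that all ranks are at most $2$. Let $x$ have rank $2$. Choose variables $y,z$ such that $f_y/f_z$ depends on $x$, and specialize the others generically. This gives a polynomial $F(x,y,z)$ with
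$$J:=F_yF_{xz}-F_zF_{xy}\not\equiv0 .$$

Consider pairs $X=(x,y,z)$, $\tilde X=(\tilde x,\tilde y,\tilde z)$ with $F(X)=F(\tilde X)$. Write $\lambda=F_x$ and $G=F_{xx}/F_x^2$, and use tildes for values at $\tilde X$. If $\lambda\tilde\lambda\ne0$, then near $(x,\tilde x)$ the plane curve
\begin{equation}\label{curve}
F(\cdot,y,z)=F(\cdot,\tilde y,\tilde z)
\end{equation}
is the graph of a function with first derivative $s_1$ and second derivative $s_1s_2$, where
$$s_1=\lambda/\tilde\lambda,\qquad s_2=\lambda(G-\tilde G).$$
Call the pair \emph{good} if $\lambda\tilde\lambda\neq0$ and the Jacobian matrix of $(F-\tilde F,s_1,s_2)$ with respect to $(y,z,\tilde y,\tilde z)$ has rank $3$. The other pairs are \emph{bad}. They form a semialgebraic set of bounded complexity and of dimension at most $5$.

\paragraph{Case 1: the bad set has dimension at most $4$.}
Put $t=\lfloor c_0n^2/|W|\rfloor$ for a small constant $c_0>0$. We may assume $t\ge1$, and we have $t\le n$ because $|W|=\Omega(n)$. Split each of the three sets into $t$ blocks of $O(n/t)$ consecutive elements. This splits the grid into $t^3$ boxes, and a level set of $F$ meets $O(t^2)$ of them~\cite{BB}.

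By Cauchy--Schwarz, the number of pairs of grid points that lie in the same box and have the same value of $F$ is
$$\Omega\big(n^6/(|W|t^2)\big)=\Omega\big(n^4/(c_0t)\big).$$
Each box contains $O((n/t)^4)$ bad pairs, so there are $O(n^4/t)$ bad pairs in total. For small $c_0$, therefore, $\Omega(n^4/t)$ of the pairs are good.

For a quarter of these the same $3\times3$ minor is nonzero, say the one that omits $z$. Fix a value of $z$ that occurs in $\Omega(n^3/t)$ such pairs. These pairs involve $O(n^2/t)$ points $(x,\tilde x)$ and $O(n^3/t^2)$ triples $(y,\tilde y,\tilde z)$.

Each pair gives an incidence between $(x,\tilde x)$ and the unique irreducible component of \eqref{curve} through it. The point and the component determine $s_1$ and $s_2$. The triples that give a particular incidence are thus nonsingular solutions of three equations in three unknowns, and there are $O(1)$ of them. The components lie in a family of dimension at most $3$ and of bounded complexity. Theorem~\ref{sz} gives
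$$\frac{n^3}{t}=O\left(\frac{n^{39/11+\eps}}{t^{24/11}}+\frac{n^{10/3}}{t^2}+\frac{n^2}{t}+\frac{n^3}{t^2}\right).$$
Hence $t=O(n^{6/13+\eps})$, that is, $|W|=\Omega(n^{20/13-\eps})$.

\paragraph{Case 2: the bad set has dimension $5$.}
The pairs for which $F_xJ$ vanishes at $X$ or at $\tilde X$ form a set of dimension at most $4$. Near any other pair, put $w=F$. Then $(x,w,\lambda)$ are coordinates near $X$, and $(x,\tilde x,w,\lambda,\tilde\lambda)$ are coordinates on the set of pairs. In some open set of these coordinates all pairs are bad. There $s_2$ is killed by the fields $\partial_w$ and $\lambda\partial_\lambda+\tilde\lambda\partial_{\tilde\lambda}$, which kill $s_1$. That is,
$$\partial_wG=\partial_w\tilde G,\qquad \partial_\lambda(\lambda G)=\partial_{\tilde\lambda}(\tilde\lambda\tilde G).$$
The right sides are free of $x$ and $\lambda$, so the left sides depend only on $w$. It follows that $G=\nu(w)+\mu(x)/\lambda$, or
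$$F_{xx}=\nu(F)F_x^2+\mu(x)F_x .$$
Take nonconstant real analytic solutions of $H''=-\nu H'$ and $p''=\mu p'$. Then $H'(F)F_x/p'(x)$ is free of $x$. With $h=H^{-1}$ we obtain, locally,
$$F=h\big(a(y,z)p(x)+b(y,z)\big).$$

The ratio $F_y/F_z=(a_yp+b_y)/(a_zp+b_z)$ depends on $x$. Hence $(a,b)$ ranges over an open set, and $p$ is a rational function. So $h$ is algebraic. The identity
$$h(\tau)=F\big(p^{-1}((\tau-b)/a),y,z\big)$$
shows that a finite singularity of any branch of $h$ has the form $av+b$, where $v$ is $p(\infty)$ or a critical value of $p$. As $(a,b)$ varies in an open set, there is no such singularity. Thus $h$ is a polynomial, and then so is $p$.

Let $\gamma$ denote all variables of $f$ other than $x$. The Zariski closure of the family $\{f(\cdot,\gamma)\}$ is an irreducible surface. It shares a dense subset with the closed set $\{h(ap+b):a,b\in\C\}$, and so is contained in it. Therefore $f=h(ap(x)+b)$ with $a,b$ algebraic over $\R(\gamma)$. In particular $f$ is a polynomial in $p(x)$ and $\gamma$. Since $f$ is reduced, we may take $p(x)=x$.

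Translate the argument of $h=\sum_{j\le D}h_j\tau^j$ so that $h_{D-1}=0$, and write
$$f=\sum_j h_ja^j(x+\beta)^j .$$
Comparing coefficients shows that $\beta$ and all the $h_ja^j$ lie in $\R(\gamma)$. Let $k=\gcd\{j\ge1:h_j\ne0\}$. Then $a^k\in\R(\gamma)$, and $f=h_*(g)$ for a real polynomial $h_*$ and $g=a^k(x+\beta)^k$. The rational function $g$ is integral over $\R[x,\gamma]$, so it is a polynomial. As $f$ is reduced, $h_*$ is linear, and Gauss's lemma gives \eqref{affine}. \qed

\section{Proof of Lemma~\ref{structure}}
In this section a set is \emph{large} if its size is at least some function of $d$ alone that tends to infinity. We assume that the bound $|W|=\Omega(n^{7/4})$ has not been reached, and find a model set.

\subsection{Finding a block}
We claim that, for a large set $I$ of indices, $f$ has one of the forms
\begin{align}
f&=c+u\Big(\sum_{i\in I}c_ix_i+b\Big)^k,\label{formL}\\
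f&=c+u\Big(\alpha\prod_{i\in I}(x_i-\xi_i)+\kappa\Big)^k,\label{formP}\\
f&=c+u\prod_{i\in I}(x_i-\xi_i)^{k_i}.\label{formQ}
\end{align}
Here $c\in\R$, the exponents are positive integers, and the other coefficients are rational functions of the variables outside $I$.

\paragraph{Many variables of rank $1$.}
Let $I$ index all of them. By Theorem~\ref{jr} there are other variables. For any two others $y,z$, the ratio $f_y/f_z$ is free of $x_I$. So the coefficients of $f$, as a polynomial in $x_I$, have proportional gradients. By the Gordan--Noether theorem \cite[Chapter~1]{Sch}, they are polynomials in a single real polynomial $v$. Thus $f=g(x_I,v)$, and each $x_i$ has rank $1$ in $g$. For distinct $i,j\in I$ this gives
$$\frac{g_{x_iv}}{g_{x_i}g_v}=\frac{g_{x_ix_j}}{g_{x_i}g_{x_j}}=\frac{g_{x_jv}}{g_{x_j}g_v},$$
so $v$ has rank $1$ in $g$ as well. By Theorem~\ref{jr}, $g$ is special. Since $f$ is reduced, it has the form \eqref{formL} or \eqref{formQ}.

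\paragraph{Many affine variables.}
For these write $f=e_i+u_iL_i^{k_i}$, with $e_i\in\R$, as in \eqref{affine}. Suppose first that, for a large set $I$, we have $k_i\ge2$ and the $L_i$ are pairwise non-proportional. For distinct $i,j\in I$, the polynomial $L_j$ divides $\partial_if=k_iu_i(\partial_iL_i)L_i^{k_i-1}$. So it divides $u_i\,\partial_iL_i$, and is free of $x_i$. Symmetrically, $L_i$ is free of $x_j$. Hence $L_j\mid u_i$ and $e_i=e_j$, which gives \eqref{formQ}.

Otherwise, either many $k_i$ equal $1$, or many $L_i$ are proportional. In both cases $f=c+uN^k$, where $N$ has degree one in each variable of a large set $I_0$, and $u$ is free of these variables. Let $\K$ be the field of rational functions in the variables outside $I_0$. For $i,j\in I_0$ with $\partial_i\partial_jN\neq0$, write
$$N=(\partial_i\partial_jN)(x_i-\xi_{ij})(x_j-\xi_{ji})+\kappa_{ij},$$
with $\xi_{ij},\xi_{ji},\kappa_{ij}$ free of $x_i,x_j$.

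We may assume that
\begin{equation}\label{dep}
\xi_{ji}\text{ and }\kappa_{ij}\text{ are algebraically dependent over }\K .
\end{equation}
Indeed, otherwise their Jacobian with respect to two further variables is nonzero. Specialize all but these four variables generically, and write $N=ax_j+b$. As $x_i$ varies, $(a,b)$ takes $n$ values on the line $b=-\xi_{ji}a+\kappa_{ij}$, and the two further variables give $\Omega(n^2)$ such lines. Lemma~\ref{st} then yields $|W|=\Omega(n^{7/4})$.

Let $N'$ be the irreducible factor of $\partial_iN$ over $\K$ that involves $x_j$. On the hypersurface $N'=0$ we have $x_j=\xi_{ji}$ and $N=\kappa_{ij}$. By \eqref{dep}, the restriction of $N$ to this hypersurface is algebraically dependent with each variable of $N'$. If $N'$ has at least three variables, then any two of them are independent there, which forces $\kappa_{ij}\in\K$. So, if $\kappa_{ij}\notin\K$, each of $\xi_{ij},\xi_{ji}$ depends on at most one variable of $I_0$.

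By Ramsey's theorem, there is a large $I\subset I_0$ all of whose pairs satisfy the same one of the following conditions.

(a) $\partial_i\partial_jN=0$. This gives \eqref{formL}.

(b) $\kappa_{ij}\in\K$. Then $N-\kappa_{ij}$ splits over $\K$ into two factors in disjoint sets of variables, one containing $x_i$ and the other $x_j$. A third variable $x_l$ lies in one of them, so $\kappa_{ij}$ equals $\kappa_{il}$ or $\kappa_{jl}$. This holds for each side of each triangle, so all the $\kappa_{ij}$ have a common value $\kappa$. The variables of $I$ lie in distinct irreducible factors of $N-\kappa$, which gives \eqref{formP}.

(c) $\kappa_{ij}\notin\K$. For each pair, at most two variables of $I$ occur in $\xi_{ij},\xi_{ji}$. A random subset of size $\Omega(|I|^{1/3})$ avoids all such occurrences with positive probability. So we may assume that all $\xi_{ij}$ are free of $x_I$. Then $\partial_iN=\alpha_i\prod_{j\ne i}(x_j-\xi_{ji})$, with $\alpha_i$ free of $x_I$. Equality of mixed derivatives shows that $\alpha_i$ and $\xi_{ji}$ do not depend on $i$. This gives \eqref{formP}, and proves the claim.

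\subsection{From a block to a model set}
In each case below, the variables outside $I$ that are not mentioned are specialized generically. We repeatedly use that a nonconstant univariate rational function is $O(1)$-to-one.

\paragraph{The form \eqref{formL}.}
Put $a_i=|u|^{1/k}c_i$. The polynomial $f$ takes at least half as many values as
$$T=\sum_i a_ix_i+|u|^{1/k}b .$$
Suppose that some $uc_i^k$, say for $i=1$, depends on a variable $z$.

If a ratio $c_j/c_i$ with $i,j\neq1$ depends on $z$, fix the variables of $I$ other than $x_1,x_i,x_j$. Choose $\Omega(n)$ values of $z$ with distinct $a_1(z)$ and distinct nonzero $(c_j/c_i)(z)$. Regarded as a linear function of $x_1$, $T$ then has
$$\sum_z|A_i+(c_j/c_i)(z)A_j|=\Omega(n^{5/2})$$
distinct pairs of coefficients, and $|W|=\Omega(n^{7/4})$. Both estimates come from Lemma~\ref{st}.

Otherwise $T=a_1(z)x_1+a(z)\sum_{i\ne1}\lambda_ix_i+b'(z)$ with nonzero constants $\lambda_i$. If $|a(z)|$ is nonconstant, fixing $x_1$ gives a model of type (I). If it is constant, we get type (II).

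It remains to treat the case where all $uc_i^k$ are constant. Then $f-c$ is a constant times a $k$th power, so $k=1$ and $f=\sum_i\lambda_ix_i+b'$. By Theorem~\ref{jr} there is an affine variable $x$, and it lies outside $I$. Every critical value of $f$ as a polynomial in $x$ varies with $x_I$, so the exponent in \eqref{affine} is $1$. Hence $f=\sum_i\lambda_ix_i+vx+w$, with $v,w$ free of $x$ and $x_I$. Since $x$ has rank $2$, $v$ depends on some variable $z$. This gives type (II).

\paragraph{The form \eqref{formP}.}
In both \eqref{formP} and \eqref{formQ}, at most one $\xi_i$ depends on any given variable $z$. Indeed, up to constants and a common factor, the derivatives $\partial_if$ are $1/(x_i-\xi_i)$. If $\xi_1$ and $\xi_2$ both depended on $z$, then comparing poles in $z$ would show that three of these are linearly independent, and $z$ would have rank at least $3$.

Suppose that $u\kappa^k$ depends on a variable $z$. Fix the variable $x_i$, if any, whose $\xi_i$ depends on $z$. Then $|f-c|^{1/k}=|a(z)\prod_i(x_i-\xi_i)+b(z)|$ with $|b(z)|$ nonconstant. Keeping in each $A_i$ the larger side of $\xi_i$ gives type (III).

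If $u\kappa^k$ is a nonzero constant, then $f-c$ is a constant times a $k$th power, so $k=1$ and $f$ has the form \eqref{formQ}. It also has that form if $\kappa=0$.

\paragraph{The form \eqref{formQ}.}
Since $f$ is not special, $f-c$ has an irreducible factor $N$ that involves two variables $x,y$. After removing at most four indices from $I$, we have $f-c=sg$, where $s=\prod_{i\in I}(x_i-\xi_i)^{k_i}$ is free of $x,y$ and $g$ is free of $x_I$.

The ratio $f_y/f_{x_i}$ has a pole along $N$, so it depends on $x$. Thus $x$ is affine. If the exponent in \eqref{affine} exceeds $1$, then the constant there is a critical value of $f$ in $x$ that does not vary with $s$, so it equals $c$. In either case, $N$ is linear in $x$ and is the only irreducible factor of $f-c$ involving $x$. The same holds for $y$.

After specialization, $g$ is therefore a constant times $N^k$ for some $k$, where $N(x,y)$ is irreducible and of degree one in each variable. Affine changes of $x$ and $y$ turn $N$ into a multiple of $x+y$ or of $xy+1$. The sets $B_i=\{|a-\xi_i|^{k_i/k}:a\in A_i,\ a\ne\xi_i\}$ give type (IV). \qed

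\section{Proof of Lemma~\ref{models}}
\subsection{Small doubling}

\begin{lem}\label{doubling}
For every $\delta\in(0,1)$ there is $m$ such that the following holds. If $B_1,\dots,B_m$ are $n$-element subsets of an abelian group, and their sum has at most $n^2$ elements, then this sum contains a set $V$ with $|V|\ge n^{1-\delta}$ and $|V+V|\le n^\delta|V|$.
\end{lem}

\begin{proof}
Put $J=\lceil6/\delta\rceil$ and $K=n^{2/(m-1)}$, with $m$ so large that $K^{2^J}\le n^{\delta/2}$. Some partial sum $S=B_1+\cdots+B_j$ satisfies $|S+B|\le K|S|$, where $B=B_{j+1}$. By Pl\"unnecke's inequality there is a nonempty $X\subset S$ with $|X+lB|\le K^l|X|$ for all $l$.

In particular $|2^JB|\le n^3$. So, for some $i<J$, the set $Y=2^iB$ (the $2^i$-fold sumset) satisfies $|Y+Y|\le n^{\delta/2}|Y|$. Since $|X+Y|\le n^{\delta/2}|X|$, some set $X\cap(z-Y)$ has at least $n^{-\delta/2}|Y|$ elements. A translate of it is the required $V$.
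\end{proof}

\subsection{A divisor bound}
Chang~\cite{Ch} proved a divisor bound for generalized arithmetic progressions. We need polynomial dependence on the doubling constant, so we include a proof of the following auxiliary statement. Randomly shifted grids are combined with the product formula in~\cite{OAI}, and a related prediction argument appears in~\cite{ZZW}.

\begin{lem}\label{divisor}
For all $k\ge2$ and $\eta>0$ there is $C$ such that the following holds. If $V\subset\R$ is finite, $|V+V|\le K|V|$ with $K\ge2$, and $c\ne0$, then the set $S$ of solutions of $v_1\cdots v_k=c$ in $V^k$ has size at most $K^C|V|^\eta$.
\end{lem}

\begin{proof}
By the Nullstellensatz, there is a ring homomorphism $\Q[V,c]\to\overline\Q$ that is injective on $V$ and does not kill $c$. So we may work in a number field. We use absolute values $|\cdot|_w$ extending the usual ones on $\Q$, with the weights for which the places above each place of $\Q$ have total weight $1$. Let ${\rm ht}$ be the logarithmic Weil height.

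Choose a large integer $Q$, put $T=2Q$, choose a large $\sigma\ge T$, and put $R=2\sigma$. These will depend only on $k$ and $\eta$. Call a place \emph{exceptional} if it is archimedean or lies above a prime $p\le T$.

\paragraph{A decision tree.}
We split $S$ repeatedly by questions of the form ``is $|v_i|_w\le\rho$?''. Let $U$ be uniform on the current subset of $S$. For each $i$ and $w$, let $\rho_0=\rho_0(i,w)$ be the least number with $\Pr[|U_i|_w\le\rho_0]\ge1/k$.

If $w$ is not exceptional and $\Pr[|U_i|_w>\rho_0]>0$, we allow the question with $\rho=\rho_0$. If $w$ is exceptional, put $p_0=1$ and $p_j=\Pr[|U_i|_w>R^j\rho_0]$ for $j\ge1$, and let $J$ maximize $2^jp_j$. If $J\ge2$, we allow the question with $\rho=R^{J-1}\rho_0$.

For an allowed question, the probability $\pi$ of ``no'' lies in $(0,1-1/k]$. At an exceptional place, the choice of $J$ also gives
\begin{equation}\label{gap}
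\Pr[|U_i|_w>R\rho]\ge\frac\pi2,\qquad
\E\Big[\frac{|U_i|_w}{\rho}\,1_{\rm yes}\Big]\le\sum_{j=0}^{J-2}R^{j+2-J}p_j\le8\pi .
\end{equation}
Split by allowed questions for as long as there are any.

\paragraph{The leaves are small.}
Let $U$ be uniform on a leaf. Then $\E\log^+(|U_i|_w/\rho_0)$ vanishes at non-exceptional places. At exceptional places it is at most $3\log R$, because $p_j\le2^{1-j}$. For each $w$, the union bound gives a solution with $|v_i|_w\ge\rho_0(i,w)$ for all $i$. So $\prod_i\rho_0(i,w)\le|c|_w$, and hence $\sum_i\log(|U_i|_w/\rho_0)\ge0$ always. It follows that
$$\E\sum_i\big|\log(|U_i|_w/\rho_0)\big|\le2\,\E\sum_i\log^+(|U_i|_w/\rho_0).$$
Now sum over the places and apply Markov's inequality. We find a solution $v^0$ such that half of the leaf satisfies ${\rm ht}(v_i/v_i^0)\le B$ for all $i$, where $B=24k(T+1)\log R$.

Put $V_i=\{v\in V:{\rm ht}(v/v_i^0)\le B\}$ and $j=\lceil2k/\eta\rceil$. Take an integer $M$ with $\log M>j(4B+\log2)+\log2$. The sums $\sum_{l=0}^{j-1}M^lv_l$ with $v_l\in V_i$ are distinct. Otherwise $M$ would be a root of a nonzero polynomial with at most $j$ coefficients, each of height at most $4B+\log2$, and $M$ is too large for that. Pl\"unnecke's inequality gives $|V_i|^j\le K^{M^j}|V|$. So each leaf has at most $K^{O(1)}|V|^{\eta/2}$ elements.

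\paragraph{The leaf has small entropy.}
Let $U\in S$, $X\in V^k$ and $t\in\{1,\dots,T\}$ be uniform and independent, and put $Y=X+tU$. Writing $H$ for Shannon entropy, we have $H(Y)-H(X)\le k\log(TK^{T+1})$.

Follow $U$ down the tree. After each answer ``yes'' to a question $(i,w,\rho)$, record also the \emph{cell} $\omega$ that contains $X_i$. For non-archimedean $w$, the cells are the cosets of $\{|x|_w\le\rho\}$. For archimedean $w$, they are the squares of a grid in $\C$ of side $\sigma\rho$. Let $Z$ be the complete record of answers and cells. Each answer constrains only $U$, and each cell only $X$. So $U,X,t$ stay independent given any initial part of the record.

Condition on such a part, and consider the next question. Let $q=\Pr[\text{yes and }Y_i\notin\omega]$. If $w$ is non-archimedean, then $q=0$. Otherwise, by \eqref{gap} and averaging over shifts, we can choose the grid so that $q\le16T\pi/\sigma$. On ``yes'', $Y_i$ lies in $\omega$ or in one of its eight neighbors. The function $\psi(p)=p\log(e/p)$ bounds the entropy of an event of probability $p$, so
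\begin{equation}\label{cost}
(1-\pi)H(\omega\mid Y,\text{yes})\le\psi(q)+q\log8 .
\end{equation}

Call a cell \emph{light} if it contains $X_i$ with probability at most $1/Q$. Let $E$ be the event that $Y_i$ lies in a light cell. Then
$$\beta:=\Pr[E\text{ and yes}]\le q+(1-\pi)H(\omega)/\log Q .$$
Given ``no'', with probability at least $1/2$ the points $X_i+U_i,\dots,X_i+TU_i$ lie in distinct cells. This follows from \eqref{gap} at exceptional places, and is automatic at the others. Fewer than $Q$ cells are not light, so $\theta:=\Pr[E\mid\text{no}]\ge1/4$.

We use the variational bound $I(a;b)\ge\E g(a,b)-\E'(e^{g(a,b)}-1)$ for mutual information, where $\E'$ refers to the product of the marginals. Take $g=\log(1/\pi)$ on the event ``no and $E$'', and $g=0$ elsewhere. This gives
\begin{equation}\label{gain}
I(\text{answer};Y)\ge\pi\theta\big(\log(1/\pi)-1+\pi\big)-\beta\ge2c_k\psi(\pi)-\beta ,
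\end{equation}
where $c_k>0$ depends only on $k$, since $\pi\le1-1/k$. Choose $\sigma$ so large that $q+\psi(q)+q\log8\le c_k\psi(\pi)$.

Let $\Psi$ be the expected sum of $\psi(\pi)$ along the path. It bounds the entropy of the leaf. The expected sum of $(1-\pi)H(\omega)$ is $\Phi:=I(X;Z)\le k\log|V|$. By the chain rule, \eqref{cost} and \eqref{gain},
$$I(Z;Y)\ge c_k\Psi+\Phi-\Phi/\log Q .$$
On the other hand, $H(Y\mid Z)\ge H(Y\mid Z,U,t)=H(X)-\Phi$. Therefore
$$c_k\Psi\le k\log(TK^{T+1})+k\log|V|/\log Q .$$
For large $Q$ this gives $\Psi\le O(\log K)+\frac\eta2\log|V|$. Finally, $\log|S|$ is the entropy of the leaf plus the expected logarithm of its size.
\end{proof}

\subsection{Proof of Lemma~\ref{models}}
Fix a large integer $k$, and then $\delta>0$ small in terms of $k$. Take $m$ from Lemma~\ref{doubling}. We write $\lesssim$ for inequalities that hold up to a factor $n^{O(1/k)}$, with an absolute constant in the exponent. Let $W'$ be the model set.

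We may assume that $\Sigma$ or $\Pi$, as appropriate, has at most $n^2$ elements. Let $V$ be the subset given by Lemma~\ref{doubling}, applied in $(\R,+)$ or in $(\R_{>0},\cdot)$.

\paragraph{The additive models.}
Put $D=V+V-V-V$. Then $|D|\le n^{4\delta}|V|$ and $|D+D|\le n^{8\delta}|D|$. By Lemma~\ref{divisor}, for small $\delta$ each nonzero number has at most $n$ representations as a product of $k$ elements of $D$.

Let $\Lambda$ be a set of $n$ nonzero numbers, and put $D^*=D\setminus\{0\}$. H\"older's inequality, on the dual of the multiplicative group generated by $\Lambda\cup D^*$, gives
$$\int|\widehat{1_\Lambda}|^2|\widehat{1_{D^*}}|^2\le n^{1+1/k}\Big(\int|\widehat{1_{D^*}}|^{2k}\Big)^{1/k}\le n^{1+2/k}|D| .$$
Adding $n^2$ for the element $0$, we get
\begin{equation}\label{energy}
\sum_{a,a'\in\Lambda}|aD\cap a'D|\lesssim n|V| .
\end{equation}

For type (I), we have $|(aV+b)\cap(a'V+b')|\le|aD\cap a'D|$. So \eqref{energy} and Cauchy--Schwarz give $|W'|\gtrsim n|V|\gtrsim n^2$.

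For type (II), Cauchy--Schwarz gives at least $n^4|V|/|W'|$ solutions of
$$x'=\frac{a_z}{a_{z'}}\,x+\frac{e+b_z-b_{z'}}{a_{z'}},\qquad x,x'\in A,\quad e\in V-V .$$
We count them as incidences weighted by multiplicities, as in~\cite{RuS}. Let $\mu(\ell)$ be the number of triples $(e,z,z')$ that define the line $\ell$, and let $r(\ell)=|\ell\cap(A\times A)|$. Clearly $\sum\mu\lesssim n^2|V|$.

If $(e_1,z_1,z_1')$ and $(e_2,z_2,z_2')$ define the same line, then $z_1,z_1',z_2'$ determine both $z_2$ and $e_1/a_{z_1'}-e_2/a_{z_2'}$. So \eqref{energy}, with $\Lambda=\{1/a_z\}$, gives $\sum\mu^2\lesssim n^2|V|$. The Szemer\'edi--Trotter theorem gives $\sum_{r\ge2}r^3=O(n^4\log n)$. By H\"older's inequality,
$$\frac{n^4|V|}{|W'|}\le\sum\mu r\lesssim n^2|V|+n^{4/3}(n^2|V|)^{2/3}.$$
Thus $|W'|\gtrsim\min\{n^2,n^{4/3}|V|^{1/3}\}\gtrsim n^{5/3}$.

\paragraph{The multiplicative models.}
By Theorem~\ref{pfr}, $V$ has a subset $V'$ with $|V'|\gtrsim n$ that lies in a coset of a group $\Gamma\subset\R_{>0}$ of rank $O(\delta\log n)$. Say \emph{few} for $n^{O(\delta)}$.

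Consider an equation $\sum a_jt_j=a_0$ with at most four unknowns, each in a given coset of $\Gamma$, and with all $a_j$, including $a_0$, nonzero. By Theorem~\ref{ess} it has few solutions without a vanishing subsum. Passing to a minimal subsum equal to $a_0$, we see that in every solution some $t_j$ takes one of few values. With two unknowns, there are few solutions altogether.

For type (III), two different sets $a_zV'+b_z$ therefore have few common elements. Cauchy--Schwarz gives $|W'|\gtrsim n^2$.

For type (IV), let $N(x,y)$ be $x+y$ or $xy+1$, and remove $0$ from $A$ and $B$. It suffices to show that each coset of $\Gamma$ in $\R^*$ contains $N(x,y)$ for $\lesssim n^{4/3}$ pairs $(x,y)\in A\times B$. Indeed, $N(A\times B)$ then meets $\gtrsim n^{2/3}$ cosets, and each contributes at least $|V'|$ elements to $W'$.

Regard the pairs belonging to one coset as the edges of a bipartite graph. We claim that if $N(x,y)\ne0$, then there are few paths $x,y_1,x_1,y$ with $x_1\ne x$ and $y_1\ne y$. A graph with $2n\Delta$ edges has a subgraph of minimum degree at least $\Delta$, so the claim gives $(\Delta-2)^3\lesssim n$, as required.

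Put $g_1=N(x,y_1)$, $g_2=N(x_1,y_1)$ and $g_3=N(x_1,y)$. These determine the path. For $N=x+y$ we have $g_1-g_2+g_3=x+y$. No subsum vanishes, since the $g_j$ have the same sign and $g_2\ne g_1,g_3$. So there are few paths.

For $N=xy+1$, put $c=xy$. Then
$$g_1g_3-g_1-g_3-cg_2=-(1+c)\ne0 .$$
So, after few choices, we know one of $g_1$, $g_3$, $g_2$, $g_1g_3$.
\begin{itemize}
\item If $g_1$ is known, then so is $y_1$, and $y_1g_3-yg_2=y_1-y$ has few solutions. The case of $g_3$ is symmetric.
\item If $g_2$ is known, then so is $g_1g_3-g_1-g_3$. If this is zero, use $1/g_1+1/g_3=1$. Otherwise, after few choices, we know $g_1$, or $g_3$, or both $g_1g_3$ and $g_1+g_3$.
\item If $g_1g_3$ is known, then so is $g_1+g_3+cg_2$. If this is nonzero, we return to an earlier case. Otherwise $g_1/g_2+g_3/g_2=-c$ leaves few values for $g_1/g_3$.
\end{itemize}
This proves the claim. Taking $k$ large in terms of $\eps$ completes the proof. \qed

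\section{Proof of Proposition~\ref{upper}}
For a special polynomial, $f_{x_1}/f_{x_d}$ is free of $x_2$. So the given polynomial $f$ is not special.

We use the following facts from~\cite[Section~3]{Po}. There are totally real fields of unbounded degree $e$, with root discriminant at most a constant $\Delta\ge1$, and infinitely many odd primes that split completely in all of them. Let $B(X)$ be the set of integers of such a field whose conjugates all lie in $[-X,X]$. For $X\ge1$ we have $X^e\Delta^{-e/2}\le|B(X)|\le(2X+1)^e$. Moreover, a residue class modulo a positive integer $Q$ contains at most $(2X/Q+1)^e$ elements of $B(X)$.

Let $Q$ be a product of $t$ of these primes, where $3d^2\Delta(2/3)^t\le1/2$, and put $X=Q\Delta$. Take $A_1=\cdots=A_{d-1}=B(X)$ and $A_d=Q\cdot B(X)$, so that $n=|B(X)|\to\infty$ as $e\to\infty$. The values of $f$ lie in $B(d^2X^2)$. They are squares modulo $Q$, so they occupy at most $((2/3)^tQ)^e$ classes. Hence
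$$|W|\le\big(3d^2(2/3)^tX^2\big)^e\le2^{-e}n^2\le n^{2-c_d},\qquad c_d=\frac{\log2}{\log(2X+1)} . \eqno\qed$$

\appendix
\section{Tools from incidence geometry and additive combinatorics}

The Szemer\'edi--Trotter theorem~\cite{SzT} bounds the number of incidences between $P$ points and $M$ lines in $\R^2$ by $O(P^{2/3}M^{2/3}+P+M)$.

\begin{lem}\label{st}
Let $A,A'\subset\R$ have size $n$, and let $\mathcal P\subset\R^2$ be finite.\\
(a) If $\Omega(n^2)$ lines each contain $n$ points of $\mathcal P$, then $|\mathcal P|=\Omega(n^{5/2})$.\\
(b) If $\Lambda\subset\R$ has size $\Omega(n)$, then $\sum_{\lambda\in\Lambda}|A+\lambda A'|=\Omega(n^{5/2})$.\\
(c) If $|\mathcal P|=\Omega(n^{5/2})$, then $W=\{ax+b:(a,b)\in\mathcal P,\ x\in A\}$ has size $\Omega(n^{7/4})$.
\end{lem}

\begin{proof}
Apply the incidence bound to the given points and lines in (a), to $A\times A'$ and the lines $x+\lambda y={\rm const}$ that meet it in (b), and to $A\times W$ and the lines $y=ax+b$ in (c).
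\end{proof}

\begin{thm}[Pl\"unnecke's inequality, see~\cite{Pe}]
If $S,B$ are finite nonempty subsets of an abelian group and $|S+B|\le K|S|$, then some nonempty $X\subset S$ satisfies $|X+lB|\le K^l|X|$ for all $l$. Moreover $|lB-l'B|\le K^{l+l'}|S|$. Here $lB$ is the $l$-fold sumset.
\end{thm}

\begin{thm}[Gowers, Green, Manners and Tao~\cite{GGMT}]\label{pfr}
If $V$ is a finite subset of a lattice $\mathbb Z^D$ and $|V+V|\le K|V|$ with $K\ge2$, then $V$ has a subset of size at least $K^{-C}|V|$ and of affine dimension at most $C\log K$, where $C$ is an absolute constant.
\end{thm}

\begin{thm}[Evertse, Schlickewei and Schmidt~\cite{ESS}]\label{ess}
Let $a_1,\dots,a_l\in\C^*$. In a subgroup of $(\C^*)^l$ of rank $r$, the equation $a_1t_1+\cdots+a_lt_l=1$ has at most $\exp((6l)^{3l}(r+1))$ solutions with no vanishing subsum.
\end{thm}

\end{document}
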